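# The large-$n$ limit of Lukyanov's integrals with a singularly perturbed Laguerre weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$-fold integrals with a double $\sinh$ interaction and the weight $e^{\alpha x-r\cosh x-U(x)}$. For $U=0$ this is the singularly perturbed Laguerre weight in a logarithmic variable. Lukyanov conjectured in 2000 that, for a particular $U$, the normalized integral divided by a power of $n$ has a limit, and that this limit gives the finite temperature one-point function of the sinh-Gordon model. We prove that the limit exists for every coupling, every temperature and every complex $\alpha$, and we evaluate it as a ratio of Fredholm determinants. We also prove that it satisfies the formula for the one-point function predicted by Negro and Smirnov. The proof uses a steepest descent analysis of a Riemann–Hilbert problem on two cylinders.

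*Mathematics subject classification:* 41A60; 35Q15; 60B20; 81T40

*Keywords:* Lukyanov's conjecture; perturbed Laguerre weight; biorthogonal ensemble; Riemann–Hilbert problem; Fredholm determinant

## 1. Introduction and statement of results

For $n\in\mathbb N$, $b,r>0$ and $\alpha\in\mathbb C$, let

$$
Z_n(\alpha)=\int_{\mathbb R^n}\prod_{j<k}\sinh\omega_1(x_j-x_k)\,\sinh\omega_2(x_j-x_k)\prod_{j=1}^n w(x_j)\,dx_j, \tag{1.1}
$$

where $\omega_1=1+b^2$, $\omega_2=1+b^{-2}$ and

$$
w(x)=e^{\alpha x-V(x)-U(x)},\qquad V(x)=r\cosh x. \tag{1.2}
$$

We always assume that $U$ is *admissible*: it is even, real on $\mathbb R$, analytic for $|\operatorname{Im}z|<\pi/2$, and $O(e^{-|\operatorname{Re}z|})$ in every smaller closed strip.

When $U=0$, the substitution $\lambda=re^x/2$ turns $w(x)\,dx$ into a multiple of $\lambda^{\alpha-1}e^{-\lambda-t/\lambda}d\lambda$ with $t=r^2/4$. The unitary ensemble with this weight is well understood. Chen and Its [4] related it to the Painlevé III equation. Xu, Dai and Zhao [14] found its limiting kernel and the Bessel to Airy transition, and Atkin, Claeys and Mezzadri [1] treated poles of higher order.

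One of the motivations named in [14] is a problem of quantum field theory, in which the weight occurs with the interaction in (1.1). Using separation of variables, Lukyanov [11] proposed a formula for the expectation of the field $e^{kb\varphi}$ in the sinh-Gordon model with coupling $b$, at an inverse temperature proportional to $r$. Up to a factor independent of the temperature, the expectation should be

$$
\lim_{n\to\infty,\ n\text{ odd}}\Big(\frac nr\Big)^{-2k^2b^2}\frac{Z_n(2k\omega_1)}{Z_n(0)}, \tag{1.3}
$$

with $U$ given by (1.5) below.

The existence of this limit is not covered by the usual theory of matrix integrals. Borot, Guionnet and Kozlowski [3] obtained expansions for the $\sinh$ interaction with weights varying on the scale of a small power of $n$, which excludes (1.2). Dworaczek Guera and Kozlowski [8] constructed the $n$-dependent equilibrium measure of Lukyanov's integral and derived the exponent in (1.3) heuristically. To our knowledge, neither the exponent nor the existence of the limit has been proved.

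The difficulty is that the particle density is of order $\cosh x$ on an interval of length about $2\log n$. Only a bounded number of particles lie near the origin, so no mean field approximation applies there. This region produces the nontrivial part of the limit.

A quite different formula for the same expectation was conjectured by Negro and Smirnov [12] and put in a convenient form by Bertini, Piroli and Calabrese [2]. In this paper we prove that the limit (1.3) exists, compute it, and show that the two predictions agree.

### 1.1 A nonlinear integral equation and a Fredholm determinant

Since (1.1) is invariant under $b\mapsto1/b$, we assume $b\le1$. Put

$$
p_j=\frac1{\omega_j},\qquad h_j=\pi p_j,\qquad h=h_2,\qquad \nu=\frac\pi2-h,\qquad \ell=r\sin h .
$$

Thus $p_1+p_2=1$, $h_1+h_2=\pi$ and $0\le\nu<\pi/2$. In the field theory, $\ell$ is the particle mass divided by the temperature. The thermodynamic Bethe ansatz equation is

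$$
\varepsilon(x)=\ell\cosh x-\int_{\mathbb R}\chi(x-s)\log\big(1+e^{-\varepsilon(s)}\big)\,ds,\qquad 
\chi(x)=\sum_\pm\frac1{2\pi\cosh(x\pm i\nu)} . \tag{1.4}
$$

The following facts are known; see [11, 15]. A short proof is included in Section 2.1.

**Proposition 1.** *Equation (1.4) has exactly one solution with $\varepsilon-\ell\cosh$ bounded. For fixed $\ell$, this difference depends continuously on $b$ in the supremum norm. The function*

$$
U(z)=-\frac1\pi\int_{\mathbb R}\frac{\log(1+e^{-\varepsilon(s)})}{\cosh(z-s)}\,ds \tag{1.5}
$$

*is admissible. It is continuous and $O(e^{-|\operatorname{Re}z|})$ on $|\operatorname{Im}z|\le\pi/2$. For real $x$, the function $Q=e^{-(V+U)/2}$ satisfies*

$$
Q(x+i\nu)Q(x-i\nu)=e^{-\varepsilon(x)},\qquad Q(x+\tfrac{i\pi}2)Q(x-\tfrac{i\pi}2)=1+e^{-\varepsilon(x)} . \tag{1.6}
$$

Let $f_\pm$ be smooth functions which, with all their derivatives, are $O(e^{-c\cosh x})$ for some $c>0$. For $\zeta\ne0$ define

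$$
K_\zeta(x,s)=\frac{\zeta^{-1}f_+(x)}{2\pi\cosh(x-s+i\nu)}+\frac{\zeta f_-(x)}{2\pi\cosh(x-s-i\nu)},\qquad D(\zeta;f_+,f_-)=\det(1-K_\zeta). \tag{1.7}
$$

The kernel is a Schwartz function. Hence $K_\zeta$ is of trace class on $L^2(\mathbb R)$, and $D$ is analytic for $\zeta\neq0$.

To an admissible $U$ we attach the function

$$
\gamma(t)=\exp\Big(r\cos\tfrac h2\,\cosh t+\frac{\sin h}\pi\int_{\mathbb R}\frac{U(t+u)\,du}{\cosh2u-\cos h}\Big). \tag{1.8}
$$

Moving the line of integration continues $\gamma$ to $|\operatorname{Im}t|<(\pi+h)/2$. In each smaller closed strip the integral tends to $0$ as $|\operatorname{Re}t|\to\infty$. We set

$$
\Theta(\zeta)=D(\zeta;f_+,f_-)\quad\text{with}\quad f_\pm(x)=\frac{\gamma(x\pm i\pi/2)}{\gamma(x\pm i\nu)} . \tag{1.9}
$$

For the perturbed Laguerre weight $U=0$, these functions are $f_\pm(x)=\exp(\pm i\ell\sinh(x\pm ih_1/2))$.

### 1.2 Main results

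#### The large-$n$ limit

**Theorem 1.** *For every $b$, $r$ and admissible $U$, the function $\Theta$ has no zeros on the unit circle. With $\Lambda=\Gamma(p_1/2)\Gamma(p_2/2)/\sqrt\pi$, we have*

$$
\lim_{n\to\infty}\Big(\frac{\Lambda n}r\Big)^{-p_1p_2\alpha^2/2}\,\frac{Z_n(\alpha)}{Z_n(0)}=\frac{\Theta(\pm e^{i\pi p_1p_2\alpha})}{\Theta(\pm1)} \tag{1.10}
$$

*locally uniformly in $\alpha\in\mathbb C$. The upper sign holds along odd $n$ and the lower sign along even $n$.*

#### Evaluation for Lukyanov's weight

For the function (1.5), the limit depends only on the occupation function $f=1/(1+e^{\varepsilon})$.

**Theorem 2.** *Let $U$ be given by (1.5). Then $\Theta(\zeta)$ is a nonzero constant multiple of $\mathcal D(\zeta)=D(\zeta;f,f)$. In particular, for every $k\in\mathbb C$,*

$$
\mathcal F(k):=\lim_{n\to\infty,\ n\text{ odd}}\Big(\frac{\Lambda n}r\Big)^{-2k^2b^2}\frac{Z_n(2k\omega_1)}{Z_n(0)}=\frac{\det(1-\chi_kf)}{\det(1-\chi_0f)}, \tag{1.11}
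$$

*where $\chi_kf$ is the operator with kernel $\chi_k(x-s)f(s)$ and*

$$
\chi_k(x)=\frac1{2\pi i}\Big(\frac{e^{2ikh}}{\sinh(x-ih)}-\frac{e^{-2ikh}}{\sinh(x+ih)}\Big).
$$

#### The Negro–Smirnov formula

**Corollary 1.** *For real $k$, the equation $P_k(x)=e^{-x}+\int\chi_k(x-s)f(s)P_k(s)\,ds$ has a unique solution of at most exponential growth, and*

$$
\frac{\mathcal F(k+1)}{\mathcal F(k)}=1+\frac{2\sin((2k+1)h)}\pi\int_{\mathbb R}f(x)\,e^xP_k(x)\,dx . \tag{1.12}
$$

The kernel $\chi_k$ and the relation (1.12) come from [12, 2], where they are proposed for the expectation of $e^{kb\varphi}$ divided by its zero temperature value.

**Remark 1.** As $\ell\to\infty$, (1.11) gives

$$
\mathcal F(k)=1+\frac{2\sin^2kh}{\pi\sin h}\int_{\mathbb R}e^{-\ell\cosh x}dx+O(e^{-2\ell}),
$$

in agreement with the first term of the LeClair–Mussardo series [10].

**Remark 2.** Our results settle the convergence assertion in Lukyanov's conjecture and determine the limit. We do not prove that the limit equals an expectation in a functional integral construction of the model, such as [9].

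The vector Riemann–Hilbert (RH) problem used below, and its reduction to a scalar problem by a conformal map, follow the ideas of Claeys and Wang [6] and Claeys and Romano [5]. For RH problems attached to ratios of characteristic polynomials, see [13]. Here the conformal map degenerates as $n\to\infty$, and the jumps on the lens do not become small. They produce the Fredholm determinant.

Section 2 treats the model problem associated with (1.7). The steepest descent analysis is carried out in Section 3. Theorem 1 is proved in Section 4, and Theorem 2 and Corollary 1 in Section 5.

## 2. A model problem

For a smooth function $u$ that decays faster than every exponential, together with its derivatives, put

$$
\mathcal Pu(t)=\int_{\mathbb R}\frac{u(s)\,ds}{2\pi\cosh(t-s)},\qquad |\operatorname{Im}t|<\frac\pi2 .
$$

This function is continuous and $O(e^{-|\operatorname{Re}t|})$ on the closed strip. Plemelj's formula gives

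$$
\mathcal Pu(x+\tfrac{i\pi}2)+\mathcal Pu(x-\tfrac{i\pi}2)=u(x). \tag{2.1}
$$

The model problem asks for a function $F$, continuous on $|\operatorname{Im}t|\le\pi/2$ and analytic inside, such that $F(t)=O(e^{\operatorname{Re}t})$ and

$$
F(x+\tfrac{i\pi}2)+F(x-\tfrac{i\pi}2)=\zeta^{-1}f_+(x)F(x+i\nu)+\zeta f_-(x)F(x-i\nu),\qquad x\in\mathbb R. \tag{2.2}
$$

### 2.1 Proof of Proposition 1

The kernel $\chi(x)=\sin h\cosh x/[\pi(\sinh^2x+\sin^2h)]$ is positive and has integral $1$. In terms of $v=\ell\cosh-\varepsilon$, equation (1.4) reads

$$
v=\chi*\log(1+e^{v-\ell\cosh}).
$$

For each $M\ge-\log(1-e^{-\ell})$, the right side maps $\{0\le v\le M\}$ into itself. It is a contraction there, with constant $1/(1+e^{\ell-M})$. This gives existence, uniqueness and evenness. Continuity in $b$ follows because $\chi$ depends continuously on $b$ in $L^1$.

All derivatives of $v$ are bounded. Thus $L=\log(1+e^{-\varepsilon})$ and $f$ decay doubly exponentially with all their derivatives. Since $\log Q=-V/2+\mathcal PL$, the two relations (1.6) follow from (1.4) and (2.1). ∎

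### 2.2 A shift relation for the determinant

Write $D(\zeta)=D(\zeta;f_+,f_-)$ and $q=e^{2ih}$.

**Lemma 1.** *If $D(\zeta)\ne0$, the solutions of the model problem form a one-dimensional space. For a nonzero solution, $e^{-t}F(t)$ has limits $\lambda_\pm$ as $\operatorname{Re}t\to\pm\infty$ along horizontal lines in the open strip. Moreover $\lambda_+\neq0$, and*

$$
\frac{D(q\zeta)}{D(\zeta)}=\frac{\lambda_-}{\lambda_+}=1+\frac1\pi\int_{\mathbb R}e^{-s}\big[(1-K_\zeta)^{-1}v\big](s)\,ds, \tag{2.3}
$$

*where $v(x)=\zeta^{-1}f_+(x)e^{x+i\nu}+\zeta f_-(x)e^{x-i\nu}$.*

*Proof.* Let $F$ be a solution and let $u$ be the right side of (2.2). By (2.1), $e^{-t}(F-\mathcal Pu)$ extends to a bounded $i\pi$-periodic entire function. Hence $F=\lambda_+e^t+\mathcal Pu$, and (2.2) becomes $u=\lambda_+v+K_\zeta u$. Conversely, every solution $u$ of this equation gives a solution $F$. Letting $\operatorname{Re}t\to-\infty$ gives $\lambda_-=\lambda_++\pi^{-1}\int e^{-s}u\,ds$. This proves everything except the first equality in (2.3).

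The identity $(1+e^{2z})/\cosh z=2e^z$, together with $e^{2i\nu}=-q^{-1}$, gives

$$
e^{2(x-s)}K_{q\zeta}(x,s)=K_\zeta(x,s)-\pi^{-1}v(x)e^{-s}.
$$

Multiplying a kernel by $g(x)/g(s)$ does not change its Fredholm series. We use this first with $g=e^{2x}$. We then use it with $g=e^{x^2}$, which makes all three kernels Schwartz functions. The formula for a rank one perturbation finishes the proof. ∎

### 2.3 A second form of $\Theta$

For nonreal $z$ write

$$
\sigma=\operatorname{sign}\operatorname{Im}z,\qquad \hat z=z+i\sigma h/2,\qquad \check z=z-i\sigma h/2 .
$$

For $0<\eta<\pi/2$ let $\Gamma_\eta=(\mathbb R+i\eta)\cup(\mathbb R-i\eta)$, oriented from left to right. On $L^2(\Gamma_\eta)$ consider the kernel

$$
\mathcal K(z,z')=\frac{\mu(z')}{\sinh(\hat z'-\check z)},\qquad 
\mu(z)=-\frac{\sigma\zeta^{-\sigma}}{2\pi i}\,\frac{\gamma(\hat z)}{\gamma(\check z)} . \tag{2.4}
$$

The imaginary part of $\hat z'-\check z$ is $\pm h$ or $\pm2\eta$. Also $\gamma(\hat z)/\gamma(\check z)=\exp(i\sigma\ell\sinh z+o(1))$ at infinity. So this kernel is again a Schwartz function.

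**Lemma 2.** $\det(1-\mathcal K)=\Theta(\zeta)$.

*Proof.* By Cauchy's theorem, each term of the Fredholm series is locally constant in $\eta\in(0,\pi/2)$. We may therefore take $\eta=h_1/2$. For $z=x+i\sigma\eta$ and $z'=s+i\sigma'\eta$, the kernel is then

$$
\frac{\zeta^{-\sigma'}f_{\sigma'}(s)}{2\pi\cosh(x-s+i\sigma\nu)},
$$

with $f_\pm$ as in (1.9). This is the map $(u_+,u_-)\mapsto\zeta^{-1}f_+u_++\zeta f_-u_-$ followed by $u\mapsto(\mathcal Pu(\cdot+i\nu),\mathcal Pu(\cdot-i\nu))$. The product in the opposite order is $K_\zeta$, and it has the same determinant. ∎

## 3. Nonlinear steepest descent analysis

We fix the parity of $n$, let $\alpha$ range over a compact set, and put

$$
\zeta=(-1)^{n+1}e^{i\pi p_1p_2\alpha}.
$$

The positive constants $c,C$ do not depend on $n$ or $\alpha$. We apply transformations $Y\to T\to S\to R\to F$. The first three are the usual normalization, opening of the lens and removal of the edge singularities. The last one turns the vector problem into a scalar problem on a single cylinder.

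### 3.1 Riemann–Hilbert problem and a differential identity

Suppose that $Z_n(\alpha)\ne0$, and let $\langle\cdot\rangle$ denote the normalized, possibly complex, average defined by (1.1). Fix $y\in\mathbb R+ih_1/2$ and put

$$
Y_1(z)=\frac{\omega_1}{\sinh\omega_1(z-y)}\Big\langle\prod_{j=1}^n\frac{\sinh\omega_1(z-x_j)}{\sinh\omega_1(y-x_j)}\Big\rangle,
$$

$$
Y_2(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{\omega_2\,e^{\pm n\omega_2(x-z)}}{\sinh\omega_2(x-z)}\,Y_1(x)w(x)\,dx .
$$

The two signs give the same function. Indeed, the difference of the two kernels lies in the span of $e_k(x)=e^{(n+1-2k)\omega_2x}$, $1\le k\le n$, so it suffices to show that $\int Y_1e_kw\,dx=0$. Up to a constant, this integral is

$$
\int_{\mathbb R^{n+1}}e_k(x_0)\det[e_l(x_j)]_{j,l=1}^n\prod_{0\le j<l\le n}\sinh\omega_1(x_j-x_l)\prod_{j=0}^n\frac{w(x_j)\,dx_j}{\sinh\omega_1(y-x_j)} .
$$

Antisymmetrizing the first two factors gives a determinant with two equal columns, so the integral vanishes.

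The row vector $Y=(Y_1,Y_2)$ has the following properties.

**(Y1)** $Y_1$ is analytic off $y+ih_1\mathbb Z$, $Y_2$ is analytic off $\mathbb R+ih_2\mathbb Z$, and $Y_j(z+ih_j)=(-1)^{n+1}Y_j(z)$.

**(Y2)** On $\mathbb R$ we have $Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix}$.

**(Y3)** As $|\operatorname{Re}z|\to\infty$, $Y_1=O(e^{(n-1)\omega_1|\operatorname{Re}z|})$ and $Y_2=O(e^{-(n+1)\omega_2|\operatorname{Re}z|})$.

**(Y4)** As $z\to y$, $Y_1(z)=(z-y)^{-1}+A_n(y)+O(z-y)$, where $A_n(y)=\langle\sum_j\omega_1\coth\omega_1(y-x_j)\rangle$.

For the bound on $Y_2$, choose the sign $\pm$ to be that of $\operatorname{Re}z$, and shift the line of integration slightly when $z$ is close to a cut.

Since $\int_{-X}^X\omega_1\tanh\omega_1(x-x_j)\,dx\to-2\omega_1x_j$ as $X\to\infty$, dominated convergence gives

$$
\partial_\alpha\log Z_n(\alpha)=\Big\langle\sum_jx_j\Big\rangle=-\frac{p_1}2\lim_{X\to\infty}\int_{-X}^XA_n(x+ih_1/2)\,dx. \tag{3.1}
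$$

### 3.2 The conformal map

For $a>0$ define, with the principal logarithm,

$$
J(t)=p_1t+\frac{p_2}2\log\frac{\sinh(t+a)}{\sinh(t-a)},\qquad t\notin[-a,a]+i\pi\mathbb Z .
$$

Its derivative

$$
J'(t)=p_1-\frac{p_2\sinh2a}{\cosh2t-\cosh2a}
$$

has simple zeros at $\pm\tau$, where $\tau>a$. Put $B=J(\tau)$.

The upper side of $(-a,a)$ is mapped monotonically onto $\mathbb R-ih_2/2$, and $\mathbb R+i\pi/2$ onto $\mathbb R+ih_1/2$. Each of $\pm(a,\tau]$ and $\pm[\tau,\infty)$ is mapped onto $\pm[B,\infty)$. Thus $J$ is the Schwarz–Christoffel map of the strip $0<\operatorname{Im}t<\pi/2$ onto

$$
\{-h_2/2<\operatorname{Im}z<h_1/2\}\setminus\{x\in\mathbb R:|x|\ge B\}.
$$

Let $t_1$ and $t_2$ be the restrictions of the inverse map to $\operatorname{Im}z>0$ and $\operatorname{Im}z<0$, respectively. By reflection, $t_j$ extends analytically to the complement of $[-B,B]+ih_j\mathbb Z$, and

$$
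t_1(z+ih_1)=t_1(z)+i\pi,\qquad t_2(z+ih_2)=t_2(z),\qquad t_{1\pm}=t_{2\mp}\ \text{ on }(-B,B).
$$

These boundary values trace a closed analytic curve $\mathcal C$ through $\pm\tau$. The function $t_1$ maps the slit cylinder $(\mathbb C/ih_1\mathbb Z)\setminus[-B,B]$ onto the exterior of $\mathcal C$ in $\mathbb C/i\pi\mathbb Z$. The function $t_2$ maps the second slit cylinder onto the interior of $\mathcal C$ with $\pm a$ removed. For $x>B$ we have $a<t_2(x)<\tau<t_1(x)$.

The dependence on $a$ is controlled by two identities:

$$
J(t)=t\mp\frac{ih}2+\frac{p_2}2\log\frac{1-e^{-2(a+t)}}{1-e^{-2(a-t)}},\qquad |\operatorname{Re}t|<a,\quad 0<\pm\operatorname{Im}t<\pi, \tag{3.2}
$$

$$
J(a+u)-a=p_1u+\frac{p_2}2\log\frac{1-e^{-4a-2u}}{1-e^{-2u}} . \tag{3.3}
$$

As $a\to\infty$, the map (3.3) converges to the conformal map onto a strip with a single slit. Hence $B-a$ converges, $e^{2(\tau-a)}\to1/p_1$, and the critical point remains nondegenerate. The functions $t_j(B+\cdot)-a$ converge locally uniformly.

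Away from the endpoints, (3.2) gives

$$
t_1(z)=\hat z+O(e^{2(|\operatorname{Re}z|-a)}),\qquad t_2(z)=\check z+O(e^{2(|\operatorname{Re}z|-a)}) \tag{3.4}
$$

for $|\operatorname{Re}z|\le B-1$ and $0<|\operatorname{Im}z|\le h/4$. These estimates may be differentiated. In particular, $\mathcal C$ is uniformly smooth, and it stays at distance at least $c$ from $[-a,a]$ and from the lines $\operatorname{Im}t=\pm\pi/2$.

### 3.3 The equilibrium measure

Define

$$
m(s)=\frac r\pi\sin\frac h2\,\cosh(\operatorname{Re}J_+(s)),\quad |s|<a,
$$

$$
W(t)=\int_{-a}^a\coth(t-s)\,m(s)\,ds=\int_0^a\frac{\sinh2t}{\sinh^2t-\sinh^2s}\,m(s)\,ds .
$$

By (3.2),

$$
m(s)\asymp\cosh s\,\big(1-e^{-2(a-|s|)}\big)^{-p_2/2}, \tag{3.5}
$$

and as $a\to\infty$,

$$
p_1\int_{-a}^am\,ds\sim\frac{p_1re^a}\pi\sin\frac h2\int_0^\infty e^{-u}(1-e^{-2u})^{-p_2/2}du=\frac{re^a}\Lambda .
$$

For large $n$ we may therefore choose $a=a_n$ such that $p_1\int m\,ds=n$. Then

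$$
a=\log(\Lambda n/r)+o(1). \tag{3.6}
$$

Both $W$ and $V'\circ J$ have the jump $-2\pi im$ on $(-a,a)$, and both are $O(|t\mp a|^{-p_2/2})$ near $\pm a$. Their difference is therefore analytic inside $\mathcal C$. Consequently $W(t_1(z))$ and $(V'\circ J-W)(t_2(z))$ are odd, bounded and analytic on the respective slit cylinders. On $(-B,B)$ both have the jump $-2\pi i\rho$, where

$$
\rho(x)=-\pi^{-1}\operatorname{Im}W(t_{1+}(x)).
$$

This density is even. It is positive because $\operatorname{Im}\coth t<0$ for $0<\operatorname{Im}t<\pi/2$. By Liouville's theorem, the two functions are the derivatives of

$$
g_j(z)=\int_{-B}^B\log\sinh\omega_j(z-x)\,\rho(x)\,dx+c_j,\qquad j=1,2.
$$

Letting $z\to+\infty$ in $g_1'$ shows that $\int\rho\,dx=n$. Thus $e^{g_j}$ is single-valued off the slits and is multiplied by $(-1)^n$ under $z\mapsto z+ih_j$.

Since $g_{1\pm}'+g_{2\mp}'=V'$, we can choose real constants $c_j$ so that $g_{1\pm}+g_{2\mp}=V$ on $(-B,B)$. The phase $\phi=V-g_1-g_2$ then satisfies

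$$
\phi'(z)=W(t_2(z))-W(t_1(z)),\qquad \phi_\pm(x)=\mp2\pi i\int_x^B\rho(s)\,ds\quad(|x|\le B). \tag{3.7}
$$

Finally, (3.2), (3.5) and the substitution $u=\sinh s$ give the locally uniform limit

$$
W(t)\to\frac r\pi\sin\frac h2\int_0^\infty\frac{\sinh2t\;du}{\sinh^2t-u^2}=\mp ir\sin\frac h2\,\cosh t,\qquad 0<\pm\operatorname{Im}t<\pi. \tag{3.8}
$$

### 3.4 The first transformation $Y\to T$

Orient $\mathcal C$ clockwise and put

$$
H(t)=\frac1{2\pi i}\oint_{\mathcal C}U(J(s))\coth(s-t)\,ds .
$$

The symmetry $s\mapsto-s$ shows that $H(\pm\infty)=0$. The function $U\circ J$ is analytic and $O(e^{-|\operatorname{Re}t|})$ in a neighbourhood of $\mathcal C$ of fixed width. Deforming $\mathcal C$ therefore shows that $H$ is bounded uniformly in $n$.

For the same reason, the interior branch $H_{\rm in}$ continues a fixed distance across $\mathcal C$ and remains uniformly bounded. Just outside $\mathcal C$ we have $H=H_{\rm in}+U\circ J$. By (3.4), $H$ converges locally uniformly to the corresponding integral over the two lines $\operatorname{Im}s=\pm h/2$. In particular,

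$$
H_{\rm in}(t)\to-\frac{\sin h}\pi\int_{\mathbb R}\frac{U(t+u)\,du}{\cosh2u-\cos h}. \tag{3.9}
$$

Define

$$
G_1=e^{g_1+H(t_1)-\alpha(z-p_1t_1)},\qquad G_2=e^{g_2-H(t_2)-\alpha p_1t_2},\qquad E=\frac1{G_1G_2w}.
$$

Then $G_{1\pm}G_{2\mp}w=1$ on $(-B,B)$. Moreover $E=e^{\phi+\psi}$, where

$$
\psi=U-H(t_1)+H(t_2)+\alpha p_1(t_2-t_1),
$$

and $\psi_++\psi_-=0$ on $(-B,B)$.

The first transformation is

$$
T=G_1(y)\,\big(Y_1/G_1,\ Y_2G_2\big).
$$

We have $T_j(z+ih_j)=-T_j(z)$ and, for fixed $n$, $T_j=O(e^{-\omega_j|\operatorname{Re}z|})$ at infinity. The jump matrix of $T$ is

$$
\begin{pmatrix}E_+&1\\0&E_-\end{pmatrix}\ \text{ on }(-B,B),\qquad 
\begin{pmatrix}1&E^{-1}\\0&1\end{pmatrix}\ \text{ on }\mathbb R\setminus[-B,B].
$$

**Lemma 3.** *There are $0<\eta\ll\delta<h/8$, depending only on $b$, such that the following statements hold for large $n$.*

*(a) On $|z-B|\le2\delta$, the function $\psi$ is uniformly bounded and $\phi=\frac43\xi^{3/2}$. Here $\xi$ is conformal, $\xi(B)=0$, $\xi'(B)>0$ and $|\xi'|\asymp n^{2/3}$.*

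*(b) $|E(z)|\le Ce^{-c\cosh\operatorname{Re}z}$ for $z\in\Gamma_\eta$ with $|\operatorname{Re}z|\le B-\delta/2$. Also $|E(x)|^{-1}\le Ce^{-c\cosh x}$ for real $|x|\ge B+\delta$.*

*(c) $E(z)\to-\zeta^{-\sigma}\gamma(\hat z)/\gamma(\check z)$ locally uniformly on $\Gamma_\eta$.*

*Proof.* (a) By (3.5), $W/n$ is bounded in a fixed disc about $\tau$, and $-W'(\tau)\asymp n$. The numbers $t_1-\tau$ and $t_2-\tau$ are the values of one conformal map at $\pm(z-B)^{1/2}$, and this map converges as $a\to\infty$. Hence (3.7) gives $\phi'=n(z-B)^{1/2}\phi_0(z)$, where $\phi_0$ is analytic and uniformly bounded near $B$, with $\phi_0(B)\ge c$. This proves the claim about $\phi$ for small $\delta$. The bound on $\psi$ is immediate from its definition.

(b) At a fixed distance from $[-a,a]+i\pi\mathbb Z$, the second formula for $W$ and (3.5) give $|W(t)|\le C\cosh\operatorname{Re}t$. Thus $|\phi''(z)|\le C\cosh\operatorname{Re}z$ on each side of $[-B+\delta/2,B-\delta/2]$, up to a fixed height.

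In the first formula for $W$, the imaginary part of the integrand has constant sign. Keeping only a unit interval of values of $s$ nearest to $\operatorname{Re}t_{1+}(x)$ gives $\rho(x)\ge c\cosh x$ for $|x|\le B-\delta/2$. By (3.7),

$$
\operatorname{Re}\phi(x\pm i\eta)\le-(c\eta-C\eta^2)\cosh x .
$$

Both constants here are proportional to $r$, and $\psi$ is bounded on these lines. The first estimate follows for small $\eta$.

On $(a,\infty)$ the function $W$ decreases, so $\phi'$ is positive and increasing on $(B,\infty)$. For $x\ge B+\delta/2$ we have $\phi'(x)\ge cn$ by (a). We also have $\phi'(x)\ge r\sinh x-Cn$ by the definition of $g_j$. Since $e^B\asymp n$, these bounds imply $\phi(x)\ge c\cosh x$ for $x\ge B+\delta$. As $\psi(x)=O(x)$, the second estimate follows. Negative $x$ is handled by symmetry.

(c) We have $\phi_\pm(0)=\mp i\pi n$, and $\phi'\to i\sigma\ell\cosh z$ by (3.4), (3.7) and (3.8). Hence $e^{\phi}\to(-1)^ne^{i\sigma\ell\sinh z}$. For small $\eta$,

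$$
\psi=H_{\rm in}(t_2)-H_{\rm in}(t_1)+\alpha p_1(t_2-t_1)\quad\text{on }\Gamma_\eta\cap\{|\operatorname{Re}z|\le B-1\},
$$

and $t_2-t_1\to-i\sigma h$. Now use (3.9) and (1.8). ∎

### 3.5 The second transformation $T\to S$

Outside the discs $|z\mp B|\le\delta$, take the lens boundaries to lie on $\Gamma_\eta$. Inside the right disc, continue them to $B$ along preimages under $\xi$ of two rays, and do the symmetric construction at $-B$. Put

$$
S=T\begin{pmatrix}1&0\\ \mp E&1\end{pmatrix}
$$

in the upper and lower parts of the lens, respectively, and $S=T$ elsewhere.

This transformation and the next one are made in $|\operatorname{Im}z|\le\delta$. The $j$th component is then extended with antiperiod $ih_j$.

The vector $S$ has jump $\begin{pmatrix}1&0\\E&1\end{pmatrix}$ on the lens boundaries, and its jump on $\mathbb R\setminus[-B,B]$ is unchanged. On $(-B,B)$,

$$
S_{1+}=-S_{2-},\qquad S_{2+}=S_{1-}. \tag{3.10}
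$$

### 3.6 Local parametrices and the transformation $S\to R$

Let $\sigma_1,\sigma_3$ be the Pauli matrices and $N=(I+i\sigma_1)/\sqrt2$. We use the Airy matrix $\Phi_A$ of [7]; see also [14, Section 6.1]. It has determinant one and is bounded at the origin. With all rays oriented from left to right, its jumps are

$$
\begin{pmatrix}1&1\\0&1\end{pmatrix}\text{ on }\mathbb R_+,\qquad
\begin{pmatrix}1&0\\1&1\end{pmatrix}\text{ on }\arg\xi=\pm\theta,\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }\mathbb R_- .
$$

At infinity it satisfies

$$
\Phi_A(\xi)=\xi^{-\sigma_3/4}N\big(I+O(\xi^{-3/2})\big)e^{-\frac23\xi^{3/2}\sigma_3},
$$

uniformly for $\theta$ in compact subsets of $(\pi/3,\pi)$.

In the disc about $B$ define

$$
R=S\,\big(\Phi_A(\xi)e^{(\phi+\psi)\sigma_3/2}\big)^{-1}\;\xi^{-\sigma_3/4}Ne^{\psi\sigma_3/2}.
$$

The product of the first two factors is bounded and has no jumps, so it is analytic. Therefore the only jump of $R$ inside the disc is (3.10), and $R=O(|z-B|^{-1/4})$. By Lemma 3(a), $R=S(I+O(1/n))$ on the circle.

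Near $-B$ apply the same construction to $S(-z)\sigma_3$, which has the jumps of $S$ with $\alpha$ replaced by $-\alpha$. Put $R=S$ outside the discs.

Thus $R$ has the jump (3.10) on all of $(-B,B)$. Its remaining jumps have the form $R_+=R_-(I+\Delta)$ on a contour $\Sigma$. This contour consists of the two circles and the parts of the lens boundaries and real rays outside them. We have

$$
\|\Delta\|\le C/n\ \text{ on the circles},\qquad \|\Delta(z)\|\le Ce^{-c\cosh\operatorname{Re}z}\ \text{ on the rest of }\Sigma. \tag{3.11}
$$

### 3.7 The final transformation $R\to F$

Let $\kappa(t)=J'(t)^{-1/2}$, with the principal branch. Its cuts are $\pm[a,\tau]+i\pi\mathbb Z$. Put

$$
\kappa_1(z)=\kappa(t_1(z)),\qquad \kappa_2(z)=\pm\kappa(t_2(z))\quad\text{for }0<\pm\operatorname{Im}z<h_2 .
$$

Both functions are analytic off the slits, and $\kappa_j^2=t_j'$. The first has period $ih_1$ and the second has antiperiod $ih_2$. The pair $(\kappa_1,\kappa_2)$ satisfies (3.10). Hence

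$$
F(t_j(z))=\frac{R_j(z)}{\kappa_j(z)\kappa_1(y)},\qquad j=1,2, \tag{3.12}
$$

defines a single function with $F(t+i\pi)=-F(t)$ and no jump on $\mathcal C$.

The function $F$ is bounded at $\pm\tau$, because $|\kappa_j|\asymp|z\mp B|^{-1/4}$ there. It is bounded at $\pm a$, because for fixed $n$ we have $|\kappa_2|\asymp e^{-\omega_2|\operatorname{Re}z|}$ at infinity. It tends to zero as $\operatorname{Re}t\to\pm\infty$. Modulo $i\pi$, its only pole is $t_0=t_1(y)\in\mathbb R+i\pi/2$, with residue $1$.

Let $\widetilde\Sigma=t_1(\Sigma)\cup t_2(\Sigma)$. Liouville's theorem gives

$$
F(t)=\frac1{\sinh(t-t_0)}+\mathcal R_n(t,t_0),\qquad 
\mathcal R_n(t,t_0)=\frac1{2\pi i}\int_{\widetilde\Sigma}\frac{F_+(s)-F_-(s)}{\sinh(s-t)}\,ds . \tag{3.13}
$$

As $z\to y$ we have

$$
\frac{\kappa_1(z)\kappa_1(y)}{\sinh(t_1(z)-t_1(y))}=\frac1{z-y}+O(z-y).
$$

Comparison with (Y4) therefore yields

$$
A_n(y)=(\log G_1)'(y)+t_1'(y)\,\mathcal R_n(t_0,t_0).
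$$

On $\mathbb R+ih_1/2$, the function $g_1'$ is odd in $\operatorname{Re}y$. At the two ends of this line, $H(t_1)\to0$ and $y-p_1t_1(y)\to\pm p_2a$. So (3.1) becomes the exact identity

$$
\partial_\alpha\log Z_n(\alpha)=p_1p_2\,a\,\alpha-\frac{p_1}2\int_{\mathbb R+i\pi/2}\mathcal R_n(t,t)\,dt. \tag{3.14}
$$

## 4. Proof of Theorem 1: The large-$n$ limit

### 4.1 Convergence of the differential identity

Let $\mathcal K$ be the operator (2.4), with $\eta$ as in Lemma 3. For $z\in\Gamma_\eta$ put $v_t(z)=1/\sinh(\check z-t)$.

**Lemma 4.** *Let $\alpha$ range over a compact set on which $\Theta(\zeta)\ne0$, subject to $Z_n(\alpha)\neq0$. For large $n$ and $t,t_0\in\mathbb R+i\pi/2$,*

$$
|\mathcal R_n(t,t_0)|\le Ce^{-|\operatorname{Re}t|}+Cn^{-1}e^{-\left||\operatorname{Re}t|-a\right|}. \tag{4.1}
$$

*Moreover, uniformly in $\alpha$ and locally uniformly in $t$ and $t_0$,*

$$
\mathcal R_n(t,t_0)\to\mathcal R(t,t_0):=\int_{\Gamma_\eta}\frac{\mu(z)\,[(1-\mathcal K)^{-1}v_{t_0}](z)}{\sinh(\hat z-t)}\,dz . \tag{4.2}
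$$

*Proof.* Since $|\kappa_j|^2|dz|=|dt|$, the map $R\mapsto\kappa_1(y)F$ is an isometry from $L^2(\Sigma;\mathbb C^2)$ onto $L^2(\widetilde\Sigma)$. Thus $F_+-F_-=\mathsf JF_-$, where $\mathsf J$ is unitarily equivalent to multiplication by $\Delta$. By (3.13),

$$
(1-\mathsf C_-\mathsf J)F_-=F_0,\qquad F_0(t)=1/\sinh(t-t_0).
$$

Here $\mathsf C_-$ is the minus boundary value of the Cauchy operator with kernel $1/(2\pi i\sinh(s-t))$.

By Section 3.2, $\widetilde\Sigma$ consists of a bounded number of uniformly smooth arcs in $|\operatorname{Im}t|\le\pi/2-c$, with uniformly bounded length in each unit disc. Near the diagonal, $1/\sinh(s-t)$ differs from $1/(s-t)$ by a bounded function. Away from the diagonal it decays exponentially. Hence $\|\mathsf C_-\|$ and $\|F_0\|_{L^2}$ are uniformly bounded.

Let $\Gamma'=\Gamma_\eta\cap\{|\operatorname{Re}z|\le a/2\}$. Off $\Gamma'$ we have $\Delta=O(1/n)$, by (3.11). Consequently $\mathsf C_-\mathsf J=\mathsf{AB}+O(1/n)$ in operator norm, where

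$$
(\mathsf BF)(z)=\mathbf 1_{\Gamma'}(z)F(t_2(z)),\qquad
(\mathsf Au)(t)=\int_{\Gamma'}\frac{\mu_n(z)u(z)\,dz}{\sinh(t_1(z)-t)},\qquad
\mu_n=\frac{E\kappa_1\kappa_2}{2\pi i}.
$$

In $\mathsf A$ we take the minus boundary value. Both operators are uniformly bounded.

On $\Gamma'$ we have $\kappa_1\to1$ and $\kappa_2\to\sigma$. By Lemma 3, $\mu_n\to\mu$ with a doubly exponential majorant. Together with (3.4), this shows that $\mathsf{BA}\to\mathcal K$ in Hilbert–Schmidt norm.

By Lemma 2, $1-\mathcal K$ is invertible. The formula

$$
(1-\mathsf{AB})^{-1}=1+\mathsf A(1-\mathsf{BA})^{-1}\mathsf B
$$

and a Neumann series now give $\|F_-\|_{L^2}\le C$. Applying the Cauchy–Schwarz inequality in (3.13) and using (3.11), we obtain (4.1). Its second term comes from the circles.

Finally,

$$
\mathsf BF_-=(1-\mathsf{BA})^{-1}\mathsf BF_0+O(1/n)\to(1-\mathcal K)^{-1}v_{t_0}
$$

in $L^2$. Substitution in (3.13) proves (4.2). ∎

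The second term in (4.1) has integral $O(1/n)$, so we may pass to the limit in the integral in (3.14). For $|\operatorname{Im}u|,|\operatorname{Im}v|<\pi/2$,

$$
\int_{\mathbb R+i\pi/2}\frac{dt}{\sinh(u-t)\sinh(v-t)}=-\frac{2(u-v)}{\sinh(u-v)}.
$$

It follows that $\int\mathcal R(t,t)\,dt=-2\operatorname{Tr}[(1-\mathcal K)^{-1}\mathcal M]$, where

$$
\mathcal M(z,z')=(\hat z'-\check z)\,\mathcal K(z,z')=(\check z'-\check z)\,\mathcal K(z,z')+ih\sigma'\,\mathcal K(z,z').
$$

The first term contributes nothing to the trace. To see this, differentiate at $s=0$ the determinant with kernel $e^{s(\check z'-\check z)}\mathcal K(z,z')$, which does not depend on $s$. The second term equals $-ih\,\zeta\partial_\zeta\mathcal K$. Therefore

$$
-\frac{p_1}2\int_{\mathbb R+i\pi/2}\mathcal R(t,t)\,dt=ip_1h\,\zeta\partial_\zeta\log\Theta(\zeta)=\partial_\alpha\log\Theta(\zeta).
$$

We have proved that

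$$
\partial_\alpha\log Z_n(\alpha)-p_1p_2\,a\,\alpha\to\partial_\alpha\log\Theta(\zeta) \tag{4.3}
$$

locally uniformly off the zeros of $\Theta(\zeta)$, at the points where $Z_n(\alpha)\ne0$.

This last restriction can be dropped. The entire function $Z_n$ is not identically zero, so its logarithmic derivative is unbounded near each of its zeros. For large $n$, (4.3) therefore excludes zeros of $Z_n$ from the compact sets in question.

### 4.2 Solvability of the model problem

**Lemma 5.** *If $|\zeta|=1$, then $\Theta(\zeta)\ne0$.*

*Proof.* Choose a real $\alpha$ corresponding to $\zeta$. Embed $(r,U)$ in the family

$$
\big(r+s(r_0-r),\ (1-s)U\big),\qquad 0\le s\le1 .
$$

For large $r_0$ the determinant is close to $1$ at $s=1$. The operator $\mathcal K_s$ is analytic in $s$ near $[0,1]$. Suppose that the determinant vanishes at $s=0$. By the analytic Fredholm theorem, there is $d\ge1$ such that

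$$
s^d(1-\mathcal K_s)^{-1}\to\Pi\ne0\quad(s\to0),\qquad \Pi=\mathcal K_0\Pi=\Pi\mathcal K_0 .
$$

The vector $v_t$ is antiperiodic in $t$ and analytic for $h/2-\eta<\operatorname{Im}t<\pi-h/2+\eta$. Also $\mathcal K_0u=-\int\mu(z)u(z)v_{\hat z}\,dz$. If $\Pi v_t$ vanished on $\mathbb R+i\pi/2$, analytic continuation would give $\Pi=\Pi\mathcal K_0=0$. Hence $u=\Pi v_{t_0}\ne0$ for some $t_0=x_0+i\pi/2$. Put

$$
F_*(t)=\int_{\Gamma_\eta}\frac{\mu(z)u(z)\,dz}{\sinh(\hat z-t)} .
$$

Since $u=\mathcal K_0u$, we have $u(z)=F_*(\check z)$.

We now use the positivity of (1.1) for real $\alpha$. The function

$$
\mathcal N_n(x)=\Big\langle\prod_{j=1}^n\frac{\cosh\omega_1(x-x_j)}{\cosh\omega_1(x_0-x_j)}\Big\rangle
$$

is an average of log-convex functions, and so it is log-convex. With $z=x+ih_1/2$ and $y=x_0+ih_1/2$, it equals

$$
p_1\sinh\omega_1(x-x_0)\,\frac{G_1(z)\kappa_1(z)\kappa_1(y)}{G_1(y)}\,F(t_1(z)).
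$$

By (3.2), (3.8) and the convergence of $H$, the fraction has a nonzero limit as $n\to\infty$, and this limit is continuous in $s$.

For small $s>0$, let $n\to\infty$ using Lemma 4. Then multiply by $s^d$ and let $s\downarrow0$. We obtain a function $\mathcal N(x)$ which is $\sinh\omega_1(x-x_0)\,F_*(x+i\pi/2)$ times a nonvanishing factor. It inherits the inequality

$$
\mathcal N\big(\tfrac{x+x_0}2\big)^2\le\mathcal N(x)\,\mathcal N(x_0)=0 .
$$

Thus $F_*$ vanishes on $\mathbb R+i\pi/2$, and hence throughout $h/2+\eta<\operatorname{Im}t<\pi-h/2-\eta$.

Consider $X=F_*/\gamma$ on the strip $\eta-h/2\le\operatorname{Im}t\le\eta+h/2$. Plemelj's formula on the upper edge, together with (2.4), gives $X(t+ih)=\zeta^{-1}X(t)$ for $t$ on the lower edge. Moreover $X\to0$ at both ends of the strip. Since $|\zeta|=1$, $X$ extends to a bounded entire function, so $X=0$. This gives $u=0$, a contradiction. ∎

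By Lemma 5, the zeros of $\alpha\mapsto\Theta(\zeta)$ form a discrete set that does not contain $0$. Integrating (4.3) along paths from $0$ and using (3.6) gives (1.10), locally uniformly off this set. Both sides of (1.10) are entire before passing to the limit, so the maximum principle extends the convergence to all of $\mathbb C$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2: Evaluation for Lukyanov's weight

In this section $U$ is given by (1.5). We map solutions of the model problem for $\mathcal D$ to solutions of the model problem for $\Theta$, and then apply Lemma 1 to both. The construction is suggested by the fact that (2.2), with $f_\pm=f$ and $\zeta=1$, is the linearization of (1.6).

### 5.1 A transformation between the two model problems

For $|\operatorname{Im}t|\le h/2$ put

$$
\varrho(t)=\frac{Q(t+ih_1/2)}{Q(t-ih_1/2)} .
$$

The kernel $\sin h/[\pi(\cosh2u-\cos h)]$ in (1.8) has Fourier transform $\sinh(h_1\xi/2)/\sinh(\pi\xi/2)$. Applying this to $U$, and treating $V$ directly with $\cos(h/2)=\sin(h_1/2)$, gives

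$$
\gamma(x-i\pi/2)=\varrho(x)^2\,\gamma(x+i\pi/2). \tag{5.1}
$$

We also need the following asymptotics as $|\operatorname{Re}t|\to\infty$. They result from keeping only the $\cosh$ terms in $\log\gamma$ and $\log Q$:

$$
\gamma(t)\,Q(t+ih/2)\,Q(t-ih/2)\to1,\qquad |\operatorname{Im}t|\le h_1/2, \tag{5.2}
$$

$$
\frac{\varrho(t)^{\mp1}}{\gamma(t\pm i\pi/2)}\to1,\qquad 
\frac{\varrho(t)^{\pm1}}{\gamma(t\mp i\nu)}\sim e^{-\ell\cosh(t\pm ih/2)},\qquad 0\le\mp\operatorname{Im}t\le h/2 . \tag{5.3}
$$

**Lemma 6.** *Let $F$ solve the model problem with $f_\pm=f$. Then there is a solution $\widetilde F$ of the model problem with the coefficients (1.9) such that*

$$
\widetilde F(x)=(1+o(1))\big(\zeta F(x+ih/2)-F(x-ih/2)\big),\qquad x\to\pm\infty .
$$

*Proof.* Define

$$
A(t)=\zeta F(t+ih/2)-F(t-ih/2),\qquad |\operatorname{Im}t|\le h_1/2,
$$

$$
M(t)=\zeta^{-1}F(t+ih_1/2)+F(t-ih_1/2),\qquad |\operatorname{Im}t|\le h/2 .
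$$

Write $A^\pm=A(x\pm ih_1/2)$ and $M^\pm=M(x\pm ih/2)$. Then

$$
M^-=e^{-\varepsilon}A^--\zeta^{-1}(1+e^{-\varepsilon})A^+,\qquad 
\zeta M^+=(1+e^{-\varepsilon})A^--\zeta^{-1}e^{-\varepsilon}A^+ . \tag{5.4}
$$

The first relation is (2.2) multiplied by $1+e^{-\varepsilon}$. The second follows from the first and the identity $\zeta M^+-M^-=A^-+\zeta^{-1}A^+$.

For $|\operatorname{Im}t|\le h_1/2$ set

$$
X(t)=Q(t+ih/2)\,Q(t-ih/2)\,A(t).
$$

Extend $X$ to $|\operatorname{Im}t|\le\pi/2$ by solving the following equations for $X(t+i\pi/2)$ and $X(t-i\pi/2)$, respectively:

$$
M(t)=\varrho(t)X(t-i\nu)-\zeta^{-1}\varrho(t)^{-1}X(t+i\pi/2),\qquad -h/2\le\operatorname{Im}t\le0, \tag{5.5}
$$

$$
\zeta M(t)=\varrho(t)X(t-i\pi/2)-\zeta^{-1}\varrho(t)^{-1}X(t+i\nu),\qquad 0\le\operatorname{Im}t\le h/2 . \tag{5.6}
$$

The values $X(t\mp i\nu)$ used here are already defined. By (1.6), equation (5.5) at $t=x-ih/2$ and equation (5.6) at $t=x+ih/2$ are exactly the two relations (5.4). So the extension is continuous across $\operatorname{Im}t=\pm h_1/2$, and therefore analytic.

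For real $t=x$, eliminating $M$ between (5.5) and (5.6) gives

$$
X(x+\tfrac{i\pi}2)-\zeta^{-1}X(x+i\nu)+\varrho(x)^2\big[X(x-\tfrac{i\pi}2)-\zeta X(x-i\nu)\big]=0 .
$$

Multiply by $\gamma(x+i\pi/2)$ and use (5.1). The result is (2.2) for $\widetilde F=\gamma X$, with the coefficients (1.9).

The bound $\widetilde F=O(e^{\operatorname{Re}t})$ follows from (5.2) in the central strip, and from (5.3), (5.5) and (5.6) in the two outer strips. The stated asymptotics follow from (5.2). ∎

### 5.2 Proof of Theorem 2 and Corollary 1

For $f_\pm=f$, the operator $K_1$ has kernel $f(x)\chi(x-s)$ and norm at most $\sup f<1$. Hence $\mathcal D(1)\ne0$. By Lemma 5, $\Theta(1)\ne0$ as well.

Take $\zeta$ with $\mathcal D(\zeta)\Theta(\zeta)\ne0$ and $\zeta e^{ih}\ne1$. The transformation of Lemma 6 multiplies both limits $\lambda_\pm$ by the same nonzero number $\zeta e^{ih/2}-e^{-ih/2}$. By Lemma 1,

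$$
\frac{\Theta(q\zeta)}{\Theta(\zeta)}=\frac{\mathcal D(q\zeta)}{\mathcal D(\zeta)} .
$$

So the meromorphic function $\Theta/\mathcal D$ is invariant under rotation by $q=e^{2\pi ip_2}$. If $b^2$ is irrational, this forces it to be constant:

$$
\Theta(\zeta)\,\mathcal D(1)=\Theta(1)\,\mathcal D(\zeta). \tag{5.7}
$$

Now fix $\ell$ and vary $b$. By Proposition 1, the function $f$ and the coefficients (1.9) depend continuously on $b$, with locally uniform doubly exponential bounds. Hadamard's inequality and dominated convergence in the Fredholm series show that both sides of (5.7) are continuous in $b$. Thus (5.7) holds for all $b\in(0,1]$.

For odd $n$ and $\alpha=2k\omega_1$, we have $\zeta=e^{2ikh}$ and $p_1p_2\alpha^2/2=2k^2b^2$. Moreover $K_\zeta(x,s)=f(x)\chi_k(s-x)$, which is the transpose of $\chi_kf$. Formula (1.11) now follows from Theorem 1 and (5.7). This proves Theorem 2.

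For real $k$, Lemma 5 and (5.7) give $\mathcal D(e^{2ikh})\ne0$. The equation for $P_k$ is therefore uniquely solvable, as one sees by writing it as an $L^2$ equation for $P_k-e^{-x}$. In (2.3) we have

$$
v(x)=2\sin((2k+1)h)\,f(x)e^x .
$$

Transposing the resolvent in (2.3) gives (1.12), which proves Corollary 1. ∎

## References

[1] M. R. Atkin, T. Claeys and F. Mezzadri, Random matrix ensembles with singularities and a hierarchy of Painlevé III equations, arXiv:1501.04475.

[2] B. Bertini, L. Piroli and P. Calabrese, Quantum quenches in the sinh-Gordon model: steady state and one-point correlation functions, *J. Stat. Mech.* (2016), 063102.

[3] G. Borot, A. Guionnet and K. K. Kozlowski, *Asymptotic Expansion of a Partition Function Related to the Sinh-model*, Springer, 2016.

[4] Y. Chen and A. Its, Painlevé III and a singular linear statistics in Hermitian random matrix ensembles, I, *J. Approx. Theory* **162** (2010), 270–297.

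[5] T. Claeys and S. Romano, Biorthogonal ensembles with two-particle interactions, *Nonlinearity* **27** (2014), 2419–2444.

[6] T. Claeys and D. Wang, Random matrices with equispaced external source, *Comm. Math. Phys.* **328** (2014), 1023–1077.

[7] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, *Comm. Pure Appl. Math.* **52** (1999), 1491–1552.

[8] C. Dworaczek Guera and K. K. Kozlowski, On the equilibrium measure for the Lukyanov integral, preprint, 2024.

[9] C. Guillarmou, T. S. Gunaratnam and V. Vargas, 2d sinh-Gordon model on the infinite cylinder, preprint, 2024.

[10] A. LeClair and G. Mussardo, Finite temperature correlation functions in integrable QFT, *Nucl. Phys. B* **552** (1999), 624–642.

[11] S. Lukyanov, Finite temperature expectation values of local fields in the sinh-Gordon model, *Nucl. Phys. B* **612** (2001), 391–412.

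[12] S. Negro and F. Smirnov, On one-point functions for sinh-Gordon model at finite temperature, *Nucl. Phys. B* **875** (2013), 166–185.

[13] E. Strahov and Y. V. Fyodorov, Universal results for correlations of characteristic polynomials: Riemann–Hilbert approach, *Comm. Math. Phys.* **241** (2003), 343–382.

[14] S.-X. Xu, D. Dai and Y.-Q. Zhao, Critical edge behavior and the Bessel to Airy transition in the singularly perturbed Laguerre unitary ensemble, *Comm. Math. Phys.* **332** (2014), 1257–1296; arXiv:1309.4354.

[15] Al. Zamolodchikov, On the thermodynamic Bethe ansatz equation in the sinh-Gordon model, *J. Phys. A* **39** (2006), 12863–12887.
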